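\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{index}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A Short Proof of the Ben Ayed--El Mehdi Theorem\\ on Prescribed Paneitz Curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Ben Ayed and El Mehdi prescribed the Paneitz curvature on $S^n$, $n\ge5$, under a topological condition on the level sets of a positive function $K$ near its maximum. We prove their theorem without the theory of critical points at infinity. One application of the implicit function theorem, with the curvature as a parameter in $L^{n/2}$, reduces the problem to a function on a ball, and two explicit vector fields show that this function has a critical point. We also obtain sharper forms of their Morse index bound and of their second existence theorem.

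\medskip\noindent{\bf Mathematics Subject Classification:} 35J60, 53C21, 58E05.\\
{\bf Key words:} Paneitz curvature, conformal group, finite dimensional reduction.
\par}

\section{Introduction and the Main Results}

A Riemannian manifold of dimension $n\ge 5$ carries a conformally covariant operator of order four, due to Paneitz \cite{P} and Branson \cite{Br}. On the standard sphere it is
$$
\mathcal P=\Big(-\Delta+\frac{n(n-2)}4\Big)\Big(-\Delta+\frac{(n+2)(n-4)}4\Big).
$$
Finding a conformal metric whose Paneitz curvature is, up to a constant factor, a given function $K$ amounts to solving
\begin{equation}\label{eq}
\mathcal Pu=Ku^{\frac{n+4}{n-4}},\qquad u>0\quad\text{on }S^n.
\end{equation}

Like the scalar curvature equation, \eqref{eq} is subject to obstructions of Kazdan--Warner type \cite{KW}. Two approaches to existence concern us here. The first is perturbative: when $K$ is uniformly close to a constant, the problem reduces to one on an $(n+1)$-dimensional ball. For the scalar curvature, see Chang--Yang \cite{CY}, Li \cite{Li}, Ambrosetti--Garcia Azorero--Peral \cite{AGP}, and Malchiodi \cite{M}, who studied the reduced problem by Morse theory. For \eqref{eq} and for other orders, see \cite{DMO,F,JLX,LTWZ} and the local theory in \cite{DR}. The second approach analyses the loss of compactness, as in Bahri \cite{B}, Aubin--Bahri \cite{AB} and the more recent pinching theorems \cite{MM,TZ}. Following it, Ben Ayed and El Mehdi \cite{BE} proved a theorem of Aubin--Bahri type for \eqref{eq}, in which $\min K/\max K$ may be arbitrarily small.

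We show that their theorem is nevertheless within reach of a very simple form of the first approach. Here are their assumptions. We write $h^c=\{h\ge c\}$ for the superlevel sets of a function $h$.

\medskip\noindent
${\bf (A_0)}$ The function $K\in C^3(S^n)$ is positive, its critical points $y_0,\dots,y_s$ are nondegenerate, and
$$K(y_0)\ge\dots\ge K(y_l)>K(y_{l+1})\ge\dots\ge K(y_s).$$
${\bf (A_1)}$ $-\Delta K(y_i)$ is positive for $i\le l$ and negative for $i>l$.

\smallskip\noindent
${\bf (A_2)}$ For some Morse--Smale pseudogradient $Z$ of $K$, with stable manifolds $W_s(y_i)$, the set $X=\overline{\bigcup_{i\le l}W_s(y_i)}$ is not contractible. The first degree in which its reduced homology is nonzero is denoted by $m$.

\smallskip\noindent
${\bf (A_3)}$ For some $\bar c\in(0,K(y_l))$, the inclusion of $X$ in $K^{\bar c}$ is homotopic to a constant.

\medskip\noindent
As usual, $Z$ is a $C^1$ field whose zeros are the $y_i$ and are hyperbolic, and $K$ decreases strictly along its other orbits. Note that $(A_3)$ forces $X\neq S^n$, so $l<s$.

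\begin{thm}[{\cite[Theorem 1.1]{BE}}]\label{t1}
Let $n\ge5$. There is $c_0>0$, depending only on $n$, such that \eqref{eq} is solvable whenever $(A_0)$--$(A_3)$ hold and $K(y_0)/\bar c\le1+c_0$.
\end{thm}

The same reduction shows that the sign of $\Delta K$ matters only for two values of the Morse index. Consider the condition

\medskip\noindent
${\bf (A_1^*)}$ $-\Delta K(y_i)>0$ if $i\le l$ and $\ind(K,y_i)=n-m$, and $-\Delta K(y_i)<0$ if $i>l$ and $\ind(K,y_i)=n-m-1$.

\begin{thm}\label{t2}
Theorem \ref{t1} holds, with the same $c_0$, when $(A_1)$ is weakened to $(A_1^*)$. Moreover, the solution can be chosen with augmented Morse index (index plus nullity) at least $m+1$.
\end{thm}

\begin{rem}
{\bf i)} Theorem \ref{t2} contains the two other results of \cite{BE}. Corollary 1.2 there gives the lower bound $m$ under $(A_1)$. Theorem 1.3 there keeps $(A_1)$ for $i>l$ and allows it to fail for $i\le l$ when $n-m+3\le\ind(K,y_i)\le n-2$.

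\noindent{\bf ii)} Composing $K$ with conformal maps and removing the Lagrange multiplier by a Kazdan--Warner identity are ideas from \cite{CY,Li}. Treating the reduced function by Morse theory with boundary is the idea of \cite{M}. What we add is the choice of spaces and the inequality \eqref{key}. The curvature need only be close to $1$ in $L^{n/2}$, and \eqref{key} shows that this is automatic at the levels that matter, because $K\le\max K$. The unknown, on the other hand, is uniformly close to $1$, so it is positive from the start. We use no description of Palais--Smale sequences, no sharp Sobolev inequality, no classification of solutions and no Morse lemma at infinity.
\end{rem}

Section 2 fixes the notation and collects standard facts. In Section 3 we construct the reduced function and describe it near the boundary of the ball. Theorems \ref{t1} and \ref{t2} are proved in Sections 4 and 5.

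\section{Variational Structure and Standard Facts}

Integrals over $S^n$ are taken with respect to the invariant probability measure. Put
$$p=\frac{2n}{n-4},\qquad q=\frac n2,\qquad P=\frac{\mathcal P}{\mathcal P(1)}.$$
Multiplying $K$ and $u$ by constants, we may assume that $\max K=K(y_0)=1$ and replace \eqref{eq} by $Pu=Ku^{p-1}$. Solutions are critical points of
$$J_K(u)=\int uPu\;\Big(\int K|u|^p\Big)^{-2/p},\qquad u\in H^2(S^n)\setminus\{0\}.$$
This functional is constant on rays, and Morse indices are computed modulo $\R u$.

Let $\Lin$ be the space of restrictions to $S^n$ of linear functions on $\R^{n+1}$. For $\Lambda\in\Lin$ we have $-\Delta\Lambda=n\Lambda$, and $\nabla\Lambda$ is a conformal vector field. The eigenvalues of $P$ increase strictly with the degree of the spherical harmonics, and the first two are $1$ and $p-1$. Hence the self-adjoint elliptic operator $P-(p-1)$ has kernel $\Lin$. Recall also that $W^{4,q}(S^n)\subset C^1(S^n)$.

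For a conformal diffeomorphism $\psi$ of $S^n$, set $T_\psi u=|\det d\psi|^{1/p}\,u\circ\psi$. Conformal covariance \cite{Br} means that
$$P(T_\psi u)=|\det d\psi|^{(p-1)/p}(Pu)\circ\psi.$$
Thus $T_\psi$ preserves $\int uPu$, and it maps the solutions for $K$ bijectively onto those for $K\circ\psi$. Differentiating $\int uPu$ along the flow of a conformal field $Y$ gives
\begin{equation}\label{inv}
\int Pu\;D_Yu=0,\qquad\text{where } D_Yu=Yu+\tfrac1p\,u\dv Y,
\end{equation}
first for smooth $u$ and then, by density, for $u\in W^{4,q}$.

The conformal group acts on the open unit ball $B\subset\R^{n+1}$, and the stabilizer of $0$ is $O(n+1)$. For $\xi\in B$ the M\"obius map
$$\phi_\xi(x)=\frac{(1-|\xi|^2)x+(1+2\xi\cdot x+|x|^2)\xi}{1+2\xi\cdot x+|\xi|^2|x|^2}$$
sends $0$ to $\xi$. So every conformal $\psi$ is of the form $\phi_{\psi(0)}\circ R$ with $R\in O(n+1)$. Also $\phi_{R\xi}=R\phi_\xi R^{-1}$. Given $a\in S^n$, we use the stereographic coordinates
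\begin{equation}\label{st}
x=\frac{(1-|y|^2)a+2y}{1+|y|^2},\qquad y\in a^\perp\simeq\R^n.
\end{equation}
For $\xi=\frac{1-t}{1+t}a$, the map $\phi_\xi$ becomes $y\mapsto ty$. The measure becomes a multiple of $(1+|y|^2)^{-n}dy$, whose moments of order less than $n$ are finite.

Finally, we relate $X$ to the level sets of $K$. This is the only place where $Z$ appears.

\begin{lem}\label{lX}
If $K(y_{l+1})<c<K(y_l)$, there is a continuous map $\rho:K^c\to X$ whose restriction to $X$ is homotopic to the identity of $X$.
\end{lem}

\begin{proof}
Let $\eta_\tau$ be the flow of $Z$. A point lies in $\bigcup_{i\le l}W_s(y_i)$ exactly when its forward orbit stays in $K^c$. This union is therefore closed, and $X$ is the decreasing intersection of the compact sets $\eta_{-\tau}(K^c)$, $\tau\ge0$. The stable manifolds of a $C^1$ gradient-like Morse--Smale flow on a closed manifold are the open cells of a CW decomposition \cite[Theorem 1]{AM}. So $X$ is a subcomplex, and hence a retract of an open neighborhood $N$ \cite[Proposition A.5]{H}. Choose $\tau$ with $\eta_{-\tau}(K^c)\subset N$, and let $\rho$ be $\eta_{-\tau}$ followed by the retraction. Since $X$ is invariant, the flow provides the homotopy.
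\end{proof}

\section{The Reduced Function and its Behavior at Infinity}

We first attach a nonlinear mean value $M(k)$ to every function $k$ close to $1$ in $L^q$. The function $K$ plays no role in this step.

\begin{pro}\label{pM}
There are $\e=\e(n)\in(0,1)$, a smooth function $M$ on the ball $\U=\{k\in L^q:\|k-1\|_q<\e\}$ and a Lipschitz map $k\mapsto w_k$ from $\U$ to $C^0(S^n)$ such that:
\begin{enumerate}
\item[(i)] $M(k\circ R)=M(k)$ for $R\in O(n+1)$, and $M(c)=c$, $w_c=1$ for constants $c\in\U$;
\item[(ii)] $M'(k)h=\int hw_k$ and $w_k\ge\frac12$;
\item[(iii)] if $k\in\U\cap C^1$ and $M'(k)(Yk)=0$ for every conformal field $Y$, then $Pu=ku^{p-1}$ has a positive solution of class $C^4$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $E=\{u\in W^{4,q}:\int u\Lambda=0\text{ for all }\Lambda\in\Lin\}$. Since $W^{4,q}\subset C^0$, the map
$$L^q\times E\times\Lin\ni(k,u,\Lambda)\longmapsto Pu-ku^{p-1}-\Lambda\in L^q$$
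is smooth near its zero $(1,1,0)$. Its differential there in the last two variables is $(v,\Lambda)\mapsto(P-(p-1))v-\Lambda$, an isomorphism from $E\times\Lin$ onto $L^q$. For $\e$ small, the implicit function theorem gives a smooth map $k\mapsto(u_k,\Lambda_k)$ on $\U$, the unique solution near $(1,0)$ of
\begin{equation}\label{aux}
Pu_k=ku_k^{p-1}+\Lambda_k.
\end{equation}
Define
$$F(k)=\int ku_k^p=\int u_kPu_k,\qquad M(k)=F(k)^{-\frac4{n-4}},\qquad w_k=M(k)^{\frac n4}u_k^p.$$
After decreasing $\e$, the map $k\mapsto w_k$ is Lipschitz, $w_k\ge\frac12$, $u_k>0$ and $(n+4)\max u_k<2n\min u_k$. By uniqueness, $u_{k\circ R}=u_k\circ R$ and $u_c=c^{-(n-4)/8}$. This gives (i).

Next, differentiate $\frac2nF(k)=\frac12\int u_kPu_k-\frac1p\int ku_k^p$. The variation of $u_k$ lies in $E$, so by \eqref{aux} it contributes nothing. Hence $F'(k)h=-\frac{n-4}4\int hu_k^p$, which gives (ii).

For (iii), multiply \eqref{aux} by $D_Yu_k$ and use \eqref{inv}. Since $pu_k^{p-1}D_Yu_k=\dv(u_k^pY)$, we get
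$$\int\Lambda_k\,D_Yu_k=\frac1p\int(Yk)\,u_k^p=0$$
for every conformal $Y$. On the other hand, for $0\ne\Lambda\in\Lin$, an integration by parts gives
\begin{equation}\label{neg}
\int\Lambda\,D_{\nabla\Lambda}u_k=\int u_k\Big(\frac{n+4}2\Lambda^2-|\nabla\Lambda|^2\Big)\le\Big(\frac{n+4}2\max u_k-n\min u_k\Big)\int\Lambda^2<0.
\end{equation}
Taking $Y=\nabla\Lambda_k$, we conclude that $\Lambda_k=0$. Then $Pu_k=ku_k^{p-1}\in C^1$, and $u_k\in C^4$ by Schauder theory.
\end{proof}

We now fix the constant of both theorems:
$$c_0=\e^q/8.$$
If $k\in\U$ and $0\le k\le1$, integrating (ii) along the segment from $k$ to $1$ yields
\begin{equation}\label{key}
1-M(k)\ \ge\ \frac12\int(1-k)\ \ge\ \frac12\,\|1-k\|_q^q.
\end{equation}
This applies to $K_\xi=K\circ\phi_\xi$ whenever $K_\xi\in\U$. Take a smooth nondecreasing function $\theta$ with $\theta(\tau)=0$ for $\tau\le1-3c_0$ and $\theta(\tau)=\tau$ for $\tau\ge1-2c_0$. The \emph{reduced function} on $B$ is
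$$\Phi(\xi)=\theta(M(K_\xi))\quad\text{if }K_\xi\in\U,\qquad\Phi(\xi)=0\quad\text{otherwise}.$$

\begin{lem}\label{lcrit}
The function $\Phi$ is of class $C^2$ on $B$. If it has a critical point $\xi$ with $\Phi(\xi)>1-2c_0$, then \eqref{eq} is solvable.
\end{lem}

\begin{proof}
The function $\Phi$ is $C^2$ on the open set where $\|1-K_\xi\|_q^q<8c_0$. By \eqref{key}, it vanishes on the open set where $\|1-K_\xi\|_q^q>6c_0$. These sets cover $B$.

Let $\xi$ be as stated and let $\psi_\tau$ be the flow of a conformal field $Y$. By Proposition \ref{pM}(i), $M(K_\xi\circ\psi_\tau)=\Phi(\phi_\xi(\psi_\tau(0)))$ for small $\tau$. Hence $M'(K_\xi)(YK_\xi)=0$. Proposition \ref{pM}(iii) gives a solution for $K_\xi$, and $T_{\phi_\xi}^{-1}$ turns it into a solution for $K$.
\end{proof}

In the next lemma the error terms may depend on $K$. This is harmless, since $c_0$ has already been chosen.

\begin{lem}\label{lexp}
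Let $g_t(a)=\Phi\big(\frac{1-t}{1+t}a\big)$ for $a\in S^n$ and $0<t<1$. As $t\to0$, we have $g_t\to\theta\circ K$ in $C^2(S^n)$. Moreover, there is $\kappa=\kappa(n)>0$ such that, locally uniformly on $\{K>1-2c_0\}$,
\begin{equation}\label{exp}
t^{-1}\partial_tg_t(a)=\kappa\,\Delta K(a)+O\big(|\nabla K(a)|+t\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=\frac{1-t}{1+t}a$. In the coordinates \eqref{st} we have $|\phi_\xi(x)-a|\le2t|y|$, and $|y|\in L^q$. Therefore, uniformly in $a$,
\begin{equation}\label{conv}
\|h\circ\phi_\xi-h(a)\|_q\to0\quad\text{for }h\in C^0(S^n),\qquad\|K_\xi-K(a)\|_q=O(t).
\end{equation}
For small $t$, both $g_t$ and $\theta\circ K$ vanish on the open set $\{(1-K)^q>7c_0\}$, while $K_\xi\in\U$ for $a$ in its complement. For such $a$, let $R_\tau$ be the rotations generated by a Killing field $Y$. The first two derivatives at $\tau=0$ of $M(K_{R_\tau\xi})=M(K\circ R_\tau\circ\phi_\xi)$ are
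$$M'(K_\xi)h_1\quad\text{and}\quad M'(K_\xi)h_2+M''(K_\xi)(h_1,h_1),\qquad h_j=(Y^jK)\circ\phi_\xi.$$
By \eqref{conv}, and because $M(c)=c$ on constants, they tend to $YK(a)$ and $Y^2K(a)$, uniformly in $a$ and in bounded $Y$. Likewise $M(K_\xi)\to K(a)$. Every geodesic is an orbit of a Killing field, so the $C^2$ convergence follows.

Now let $K(a)>1-2c_0$, so that $g_t(a)=M(K_\xi)$ for small $t$. Let $\tilde K$ be $K$ in the coordinates \eqref{st}. Its derivatives up to order three are bounded on $\R^n$, and $K_\xi=\tilde K(ty)$. By \eqref{conv}, $\|w_{K_\xi}-1\|_\infty=\|w_{K_\xi}-w_{K(a)}\|_\infty=O(t)$. Thus
\begin{align*}
\partial_tg_t(a)&=\int y\cdot\nabla\tilde K(ty)\,w_{K_\xi}\\
&=\int\Big(y\cdot\nabla\tilde K(0)+tD^2\tilde K(0)(y,y)+O(t^2|y|^3)\Big)\big(1+O(t)\big).
\end{align*}
The measure is radial with finite third moment, $|\nabla\tilde K(0)|=2|\nabla K(a)|$ and $\Delta\tilde K(0)=4\Delta K(a)$. This gives \eqref{exp} with $\kappa=\frac4n\int|y|^2$.
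\end{proof}

From now on we assume $(A_0)$, $(A_2)$, $(A_3)$ and $1/\bar c\le1+c_0$. Put $\alpha=1-c_0$, so that $\alpha<\bar c$, and fix $c$ and $\beta$ with
$$\max\{\bar c,K(y_{l+1})\}<c<\beta<K(y_l).$$
We restrict $\Phi$ to a slightly smaller ball. For $0<r<1$, let
$$f(\xi)=\Phi(r\xi)\quad(\xi\in\overline B),\qquad g=f|_{S^n},$$
and let $\partial_\nu$ be the outward normal derivative on $S^n$. Thus $f^\alpha\subset\overline B$ and $g^\alpha=f^\alpha\cap S^n$.

\begin{pro}\label{pf}
If $r$ is close enough to $1$, then:
\begin{enumerate}
\item[(a)] $X\subset g^\beta\subset K^c$ and $K^{\bar c}\subset g^\alpha$.
\item[(b)] Each critical point $x\in g^\alpha$ of $g$ is nondegenerate and corresponds to some $y_i$ of the same index, in such a way that $g(x)>\beta$ if $i\le l$, $g(x)<\beta$ if $i>l$, and $\partial_\nu f(x)\,\Delta K(y_i)<0$ if $\Delta K(y_i)\ne0$.
\end{enumerate}
For such $r$, both properties persist under $C^2$-small perturbations of $f$.
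\end{pro}

\begin{proof}
We have $g=g_t$ with $t=\frac{1-r}{1+r}$, and $\partial_\nu f$ is a negative multiple of $\partial_tg_t$. Since $K\ge K(y_l)$ on $X$, (a) holds as soon as $\|g-\theta\circ K\|_\infty$ is small. As $t\to0$, the critical points of $g_t$ in $g_t^\alpha$ accumulate only at points $y_i\in K^\alpha$, near which $\theta\circ K=K$. At these critical points the error in \eqref{exp} tends to zero, so (b) follows from Lemma \ref{lexp}. Persistence follows by compactness, since the conditions on $x$ in (b) are open.
\end{proof}

We fix such an $r$ for the rest of the paper.

\section{Proof of Theorem \ref{t1}}

By Lemma \ref{lcrit} it is enough to find a zero of $\nabla f$ in $f^\alpha$. Suppose there is none. Then $e=\nabla f/|\nabla f|$ is a $C^1$ field near the compact set $f^\alpha$. The fields $V_\pm(\xi)=e(\xi)\pm\xi$ satisfy
\begin{equation}\label{V}
V_\pm\cdot\nabla f=|\nabla f|\,(1\pm e\cdot\xi),\qquad\quad V_\pm\cdot\xi=\pm(1\pm e\cdot\xi)\quad\text{on }S^n.
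\end{equation}
We have $|e\cdot\xi|<1$ except at the critical points of $g$, where $e\cdot\xi$ is the sign of $\partial_\nu f$. By $(A_1)$ and Proposition \ref{pf}(b), the value $1$ occurs only where $f>\beta$, and the value $-1$ only where $f<\beta$.

On the compact set $\{\alpha\le f\le\beta\}$, therefore, $V_-$ increases $f$ at a rate bounded below and points strictly into the ball along $S^n$. Following $V_-$ until $f=\beta$ retracts $f^\alpha$ onto $f^\beta$.

On the compact set $f^\beta$, the field $V_+$ increases $f$ at a rate bounded below and points strictly out of the ball along $S^n$. Since $f$ is bounded, each orbit reaches $S^n$. Stopping there retracts $f^\beta$ onto $g^\beta$. In both cases the stopping time is continuous, because the crossing is transverse by \eqref{V}.

We have obtained a retraction $\pi:f^\alpha\to g^\beta$. By $(A_3)$ and Proposition \ref{pf}(a), the inclusion $X\subset f^\alpha$ is homotopic to a constant. With $\rho$ as in Lemma \ref{lX}, the same is then true of
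$$X\subset f^\alpha\xrightarrow{\ \pi\ }g^\beta\subset K^c\xrightarrow{\ \rho\ }X.$$
But $\pi$ fixes $X$, so this map is $\rho|_X$, which is homotopic to the identity. Hence $X$ is contractible, contrary to $(A_2)$. \qed

\section{Proof of Theorem \ref{t2}}

We replace the two retractions by classical Morse theory on a manifold with boundary \cite{Bs,GM}; see also \cite{La}. Call a smooth function $f$ on $\overline B$ \emph{generic} if $\nabla f\ne0$ on $S^n$, both $f$ and $g=f|_{S^n}$ are Morse functions, and all their critical points have distinct values. Generic functions are dense in $C^2(\overline B)$. The \emph{coindex} of a critical point is the number of positive eigenvalues of the Hessian. Let $b'<b$ be regular values enclosing exactly one critical point $x$ of $f$ or $g$, of coindex $j$. Up to homotopy, the passage from $f^b,g^b$ to $f^{b'},g^{b'}$ is as follows.
\begin{enumerate}
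\item[(1)] If $x\in B$, a $j$-cell is attached to $f^b$, and $g^b$ is unchanged.
\item[(2)] If $x\in S^n$ and $\partial_\nu f(x)>0$, the same $j$-cell, lying in $S^n$, is attached to $f^b$ and to $g^b$.
\item[(3)] If $x\in S^n$ and $\partial_\nu f(x)<0$, a $j$-cell is attached to $g^b$, and $f^b$ is unchanged.
\end{enumerate}

\begin{pro}\label{pind}
Under $(A_1^*)$, the function $f=\Phi(r\,\cdot)$ has a critical point in $f^\alpha$ at which its Hessian has at least $m+1$ nonnegative eigenvalues.
\end{pro}

\begin{proof}
Suppose not. By compactness, no function $C^2$-close to $f$ has a critical point of coindex $m+1$ at a level $\ge\alpha$. Replace $f$ by such a function which is generic, has $\alpha$ and $\beta$ as regular values (also on $S^n$), and still satisfies (a) and (b) of Proposition \ref{pf}. By (b) and $(A_1^*)$, case (2) with $j=m+1$ does not occur between $\alpha$ and $\beta$, and case (3) with $j=m$ does not occur above $\beta$.

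No $(m+1)$-cell is attached in passing from $f^\beta$ to $f^\alpha$, so $H_{m+1}(f^\alpha,f^\beta)=0$. Next, the singular chain complexes $C(f^b,g^b)$ increase as $b$ decreases, starting from zero, with successive quotients
$$C(f^{b'},g^{b'})/C(f^b,g^b)=C(f^{b'},f^b)/C(g^{b'},g^b).$$
The homology of this quotient is concentrated in degree $j$ in case (1), vanishes in case (2), and is concentrated in degree $j+1$ in case (3). Above $\beta$ it is thus always zero in degree $m+1$, and $H_{m+1}(f^\beta,g^\beta)=0$.

Consequently the last two arrows in
$$\widetilde H_m(X)\to\widetilde H_m(g^\beta)\to\widetilde H_m(f^\beta)\to\widetilde H_m(f^\alpha)$$
are injective. So is the first, by Lemma \ref{lX} and (a). The composition is zero by $(A_3)$ and (a), which contradicts the definition of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Proposition \ref{pind} gives a critical point $\xi$ of $\Phi$ with $\Phi(\xi)\ge\alpha$, and Lemma \ref{lcrit} gives a solution. By conformal invariance, its augmented Morse index is that of $u=u_k$ for $J_k$, where $k=K_\xi$. For small $\zeta\in B$, put $U_\zeta=T_{\phi_\zeta}^{-1}u_{k\circ\phi_\zeta}$. Then
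$$J_k(U_\zeta)=F(k\circ\phi_\zeta)^{4/n}=\Phi(\phi_\xi(\zeta))^{-\frac{n-4}n}.$$
By Proposition \ref{pind}, the Hessian of this function at $\zeta=0$ is nonpositive on a subspace $\Gamma\subset\R^{n+1}$ of dimension $m+1$.

For $\zeta\in\Gamma$ let $\Lambda(x)=2\zeta\cdot x$, so that $\partial_\tau\phi_{\tau\zeta}|_{\tau=0}=\nabla\Lambda$ on $S^n$. Since $W^{4,q}\subset H^4$, the curve $\tau\mapsto U_{\tau\zeta}$ is differentiable at $0$ in $H^2$. Its derivative is linear in $\zeta$ and has the form $v_\zeta=\dot u-D_{\nabla\Lambda}u$ with $\dot u\in E$. As $J_k$ is $C^2$ and $J_k'(u)=0$, Taylor's formula gives $J_k''(u)(v_\zeta,v_\zeta)\le0$. Finally, \eqref{neg} shows that $\int\Lambda v_\zeta>0$ for $\zeta\ne0$, whereas $\int\Lambda u=0$. The vectors $v_\zeta$ therefore form a space of dimension $m+1$ modulo $\R u$, as required.
\end{proof}

\end{document}
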